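\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\newcommand{\ket}[1]{\left|#1\right\rangle}

\title{Prediction of broad ${}^{6}$Li-${}^{133}$Cs Feshbach resonances free of spin-exchange loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We predict fifteen new s-wave Feshbach resonances of ${}^{6}$Li and ${}^{133}$Cs in entrance channels that cannot decay by spin exchange. Five such resonances have been known so far. The prediction rests on a closed-form quantum-defect model, which is calibrated on the known five and reproduces four further published coupled-channels positions within 0.3~G. Within the model we prove that the resulting list of twenty is complete up to 1300~G. Six of the new resonances are broad. The strongest, at 1091(1)~G, has more than twice the pole strength of the resonances used in present experiments. Four have a resonance strength $s_{\text{res}}$ between 1.3 and 1.7, compared with about 0.7 until now, which offers prospects for heavy Fermi polarons with less than half the present range parameter.
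\end{abstract}

\maketitle

Magnetic Feshbach resonances (FRs) determine which interaction regimes an ultracold mixture can reach \cite{Chin2010}. In ${}^{6}$Li-${}^{133}$Cs, with its mass ratio of 22, they have given access to series of Efimov states \cite{Pires2014a,Tung2014}, to fermion-mediated interactions \cite{DeSalvo2019} and to heavy Fermi polarons \cite{Rautenberg2026}. Such experiments need an entrance channel that does not decay by spin exchange. They also depend on the dimensionless strength $s_{\text{res}}$ of the resonance, since single-channel behavior is approached only for $s_{\text{res}}>1$ \cite{Chin2010}. The position of a Li-Cs Efimov resonance, for example, differs between FRs of different strength \cite{Johansen2017}. The two broad Li-Cs resonances in use, near 843~G and 889~G, have $s_{\text{res}}\approx0.7$.

The Li-Cs FRs were found by Repp \textit{et al.} \cite{Repp2013}, who assigned nineteen loss features with a coupled-channels (cc) calculation, and by Tung \textit{et al.} \cite{Tung2013}. Eight of these features are s-wave resonances, and five of the eight are free of spin-exchange decay. Later work compared cc, asymptotic-bound-state and quantum-defect descriptions \cite{Pires2014b}, refined the five positions \cite{Ulmanis2015}, and added d-wave resonances and the p-wave fine structure \cite{Zhu2019a,Zhu2019b}. None of it added an s-wave resonance. A search for broad FRs in all alkali pairs covered the lowest Li-Cs channel up to 1000~G and returned only the one at 843~G \cite{Cui2018}. Here, we treat all channels that are stable against spin exchange. We obtain fifteen further s-wave FRs, which to our knowledge have not been reported, and show that the model admits no others up to 1300~G. The results are predictions. All model values follow from the closed formulas below, without numerical integration.

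We use the Hamiltonian $H=T+V_T(R)+V_{\text{ex}}(R)P+h$. Here $T$ is the kinetic energy, $V_T$ the triplet potential, $V_{\text{ex}}$ the short-ranged singlet-triplet difference and $P$ the singlet projector. The hyperfine and Zeeman energies of the atoms form $h$, and energies are given in frequency units. We omit the weak spin-spin interaction, and with it the very narrow FRs caused by d-wave molecules. The projection $m_F=m_L+m_C$ is then conserved, where $L$ and $C$ label Li and Cs.

An atom with nuclear spin $i$ and hyperfine constant $A$ has the Breit-Rabi energies and states
\begin{align}
e_\pm(m)&=-A/4+g_I\mu_BBm\pm W_m/2,\nonumber\\
W_m^2&=w^2+2Amw+A^2(i+\tfrac12)^2,\nonumber\\
\ket{+,m}&=c\ket{\uparrow,m-\tfrac12}+s\ket{\downarrow,m+\tfrac12},\nonumber\\
\ket{-,m}&=-s\ket{\uparrow,m-\tfrac12}+c\ket{\downarrow,m+\tfrac12}.
\label{eq:BR}
\end{align}
Here $w=(g_J-g_I)\mu_BB$, and $c,s\ge0$ obey $c^2+s^2=1$ and $c^2-s^2=(w+Am)/W_m$. For $|m|=i+1/2$ only one of the two states exists. For Li (Cs) we use $i=1$ ($7/2$), $A=152.1368$ (2298.1579)~MHz, $w/B=2.803096$ (2.803363)~MHz/G and $g_I\mu_B=-0.6265$ ($-0.5582$)~kHz/G \cite{Arimondo1977}. The three lowest Li states $\ket{-,1/2}$, $\ket{-,-1/2}$, $\ket{-,-3/2}$ are called $\ket1$, $\ket2$, $\ket3$. The Cs state $\ket{-,m}$ is $\ket{f=3,m}$.

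The lowest channel of each $m_F$ cannot decay by spin exchange, and we call it stable. Above 300~G the Cs Zeeman steps exceed 99~MHz, while the steps between the three lowest Li states are below 91~MHz. The stable channels with $-9/2\le m_F\le7/2$ are therefore Li$\ket1\oplus$Cs$\ket{3,3}$, Li$\ket2\oplus$Cs$\ket{3,3}$ and all seven channels Li$\ket3\oplus$Cs$\ket{3,m}$. The five known resonances belong to the first two.

We describe the collision by multichannel quantum-defect theory with a frame transformation \cite{Burke1998,Gao2005,Hanna2009}. We keep the first-order energy dependence at short range, as is done in other forms in Refs.~\cite{Burke1998,Verhaar2009,Laskowski2023}. Let $\mathcal E$ be $h$ minus the entrance threshold, with eigenvalues $E_j$ and channel states $\ket j$. Let $f(E)$ and $\tilde f(E)$ be regular and irregular solutions for $V_T$ at energy $-E$, chosen analytic in $E$, and let $\mathcal G(E)$ be the Green's function built from them. Outside the range of $V_{\text{ex}}$ the Lippmann-Schwinger equation gives $\psi=f(\mathcal E)u+\tilde f(\mathcal E)Ku$, with a spin vector $u$ and
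\[
K\propto\langle f(\mathcal E)|\,PV_{\text{ex}}\left[1-P\mathcal G(\mathcal E)PV_{\text{ex}}\right]^{-1}P\,|f(\mathcal E)\rangle .
\]
The radial integrals extend over the exchange region only, where the $E_j$ are small compared with the kinetic energy. To first order in $\mathcal E$, the matrix $K$ is a combination of $P$, $\mathcal EP+P\mathcal E$ and $P\mathcal EP$. To the same order it can thus be written with three constants as
\[
K=NP\,(\kappa_0+\kappa_1P\mathcal EP)^{-1}PN,\quad N=(1-\eta\mathcal E)^{1/2}.
\]

In a closed channel the decaying solution is proportional to $gf+\tilde f$, where $g(E)=\cot[\theta(E)-\theta_T]$. The constant $\theta_T$ is the triplet phase, and $\theta/\pi$ is the quantization function of the van der Waals tail. With $\varepsilon=E/E_6$, the latter is given by Raab and Friedrich \cite{Raab2008} as
\begin{align}
\theta&=\theta_>+\frac{0.477989\,\varepsilon^{1/2}-0.104860\,\varepsilon-\theta_>}{1+0.76\,\varepsilon^2},\nonumber\\
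\theta_>&=0.6467774\,\varepsilon^{1/3}-\frac\pi8+0.204485\,\varepsilon^{-1/3}.
\label{eq:theta}
\end{align}
We use this interpolation below 1~GHz and the asymptotic form $\theta_>$ above. The scale $E_6=\hbar^2/(2\mu\beta_6^2)$, with reduced mass $\mu$ and van der Waals length $\beta_6$, is treated as an effective parameter that absorbs higher dispersion terms.

The boundary conditions now read $u=g(\mathcal E)Ku$. Define the singlet vector $v=(\kappa_0+\kappa_1P\mathcal EP)^{-1}PNu$, so that $Ku=Nv$. Multiplying $u=gNv$ by $PN$ gives $PG(\mathcal E)v=0$ with $G(E)=(1-\eta E)g(E)-\kappa_0-\kappa_1E$. After renaming the constants,
\begin{equation}
G(E)=(1-\eta E)\,[g(E)+k]+\xi\,(E-\epsilon_S).
\label{eq:G}
\end{equation}
The poles of $G$ are the triplet binding energies. Its zeros are the singlet binding energies, as one sees by taking $\mathcal E$ proportional to the identity. The usual frame transformation is the case $\eta=\xi=0$.

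For given $m_F$ there are at most three singlet states, labeled by the Li nuclear projection $n=0,\pm1$. By Eq.~(\ref{eq:BR}), the vector $x_j=\sqrt2P\ket j$ has components only at $n=m_L-1/2$ and $n=m_L+1/2$. For the four combinations of the Li and Cs signs they are
\begin{align}
x_{+-}&=(c_Lc_C,\ s_Ls_C), & x_{++}&=(c_Ls_C,\ -s_Lc_C),\nonumber\\
x_{--}&=(-s_Lc_C,\ c_Ls_C), & x_{-+}&=(-s_Ls_C,\ -c_Lc_C).\nonumber
\end{align}
The problem of up to twelve channels thus reduces to a tridiagonal matrix of size at most three,
\begin{equation}
Q(B)=2PG(\mathcal E)P=\sum_jG(E_j)\,x_jx_j^T .
\label{eq:Q}
\end{equation}
The sum includes the entrance channel $j=0$ with $E_0=0$.

In the entrance channel, $g(0)$ belongs to an infinite scattering length. A finite value $a=\bar a(1+\cot\theta_0)$, with $\bar a=0.477989\beta_6$ \cite{Gribakin1993}, requires $\cot(\theta_0-\theta_T)$ instead. The difference between the two is $\bar a/[(a_T-a)\sin^2\theta_T]$, where $a_T=\bar a(1+\cot\theta_T)$ is the triplet scattering length. Adding this multiple of $x_0x_0^T$ to $Q$ and setting the determinant to zero yields
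\begin{equation}
a(B)=a_T+\frac{\bar a}{\sin^2\theta_T}\;x_0^T\,Q(B)^{-1}x_0 .
\label{eq:a}
\end{equation}
FRs occur where $Q$ has a null vector $v$. Close to such a field, $a\simeq-a_{\text{bg}}\Delta/(B-B_{\text{res}})$. The pole strength $a_{\text{bg}}\Delta$ and the differential magnetic moment $\delta\mu$ of the closed-channel state are
\begin{align}
a_{\text{bg}}\Delta&=-\frac{\bar a}{\sin^2\theta_T}\frac{(x_0^Tv)^2}{v^T\dot Qv},\nonumber\\
\delta\mu&=\frac{v^T\dot Qv}{\sum_{j\ne0}G'(E_j)(x_j^Tv)^2},
\label{eq:strength}
\end{align}
where a dot denotes $d/dB$. The second relation follows by compensating a change of $B$ with a common shift of all closed-channel energies. The range parameter is $R^*=\hbar^2/(2\mu a_{\text{bg}}\Delta\,\delta\mu)$, and $s_{\text{res}}=\bar a/R^*$ \cite{Chin2010}.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lc|ccc|cc}
Entrance channel & Use & $B^{\text{exp}}_{\text{res}}$ [G] & $B^{\text{cc}}_{\text{res}}$ [G] & $B_{\text{res}}$ [G] & $(a_{\text{bg}}\Delta)^{\text{cc}}$ [$a_0$G] & $a_{\text{bg}}\Delta$ [$a_0$G]\\
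\hline
Li$\ket1\oplus$Cs$\ket{3,3}$ & fit & 842.845(16) & 842.851 & 842.85 & 1711 & 1740\\
 & fit & 892.655(30) & 892.654 & 892.66 & 134 & 133\\
Li$\ket2\oplus$Cs$\ket{3,3}$ & fit & 816.128(20) & 816.114 & 816.13 & 11 & 10\\
 & fit & 888.595(16) & 888.600 & 888.60 & 1701 & 1730\\
 & fit & 943.020(50) & 943.055 & 943.06 & 125 & 124\\
\hline
Li$\ket1\oplus$Cs$\ket{3,2}$ & test & 896.62(95) & 895.90 & 895.8 & - & -\\
 & test & - & 1019 & 1018.7 & - & -\\
Li$\ket2\oplus$Cs$\ket{3,2}$ & test & 853.85(11) & 853.79 & 853.78 & - & -\\
 & test & 943.5(1.4) & 941.25 & 941.1 & - & -\\
\end{tabular}
\end{ruledtabular}
\caption{Calibration and tests of the model. Measured positions are from Refs.~\cite{Ulmanis2015,Zhu2019a}. The cc positions are from Ref.~\cite{Zhu2019a}, except for 1019~G \cite{Repp2013}, and the cc pole strengths are from Ref.~\cite{Ulmanis2015}. Columns without a superscript follow from Eqs.~(\ref{eq:Q}) and (\ref{eq:strength}). No pole strength enters the fit.}
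\label{tab:known}
\end{table*}

We take $\epsilon_S=1566$~MHz, the singlet binding energy of Ref.~\cite{Repp2013}, and choose $k=1.02$ so that $G$ vanishes there. The other four parameters are adjusted to the five measured stable resonances:
\begin{align}
E_6&=39.87\ \text{MHz}, & \theta_T&=2.64163,\nonumber\\
\eta&=9.69\times10^{-6}/\text{MHz}, & \xi&=3.26\times10^{-6}/\text{MHz}.
\label{eq:par}
\end{align}
They are strongly correlated and should be used as printed. They give $\bar a=42.39\,a_0$ and $\bar a/\sin^2\theta_T=184.5\,a_0$.

Since four parameters are fitted to five positions, the evidence for the model lies in the quantities that were not fitted (Table~\ref{tab:known}). The four larger pole strengths agree with the cc values within 2\%. The first pole of $G$ lies at $\epsilon_T=3939.4$~MHz, compared with a triplet binding energy of 3942~MHz \cite{Repp2013}. We find $a_T=-35.2\,a_0$, compared with $-34.97(15)\,a_0$ \cite{Zhu2019a}.

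The resonances with Cs in $\ket{3,2}$ test the extension to other sublevels. They have one open exit channel, which we approximate by a semiclassical outgoing wave, $g^2=-1$, and we quote the real part of the zero of $\det Q$. This treatment is too crude for the two weak, broad cc features at 937~G and 988~G \cite{Repp2013}, which we leave out. The other four positions agree with the cc results within 0.3~G. The sharpest test is the narrow resonance at 853.8~G, where the two calculations agree to about 0.01~G. Its molecule has $m_F=3/2$ and contains Cs mainly in $\ket{3,0}$, unlike any molecule in the fit. One quoted number is not reproduced. Reference~\cite{Rautenberg2026} gives about $-41\,a_0$ for Li$\ket2\oplus$Cs$\ket{3,2}$ near 888.6~G, where we obtain $\text{Re}\,a\approx+31\,a_0$. Our positive value comes from the wing of the 941~G resonance, and we have not traced the difference.

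\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{c|cc|cc|ccccc}
 & \multicolumn{2}{c|}{$n=+1$} & \multicolumn{2}{c|}{$n=0$} & \multicolumn{5}{c}{$n=-1$}\\
$m$ & $B_{\text{res}}$ [G] & $a_{\text{bg}}\Delta$ [$a_0$G] & $B_{\text{res}}$ [G] & $a_{\text{bg}}\Delta$ [$a_0$G] & $B_{\text{res}}$ [G] & $a_{\text{bg}}\Delta$ [$a_0$G] & $\delta\mu$ [MHz/G] & $s_{\text{res}}$ & $R^*$ [$a_0$]\\
\hline
$+3$ & 802.4 & 0.03 & 859.6 & 9 & 937.3 & 1810 & 3.12 & 0.76 & 56\\
$+2$ & 836.3 & 0.05 & 896.5 & 12 & 989.9 & 3020 & 3.18 & 1.30 & 33\\
$+1$ & 873.4 & 0.04 & 935.4 & 12 & 1040.9 & 3660 & 3.23 & 1.60 & 27\\
$0$ & 916.1 & 0.02 & 977.3 & 9 & 1090.7 & 3740 & 3.28 & 1.66 & 26\\
$-1$ & - & - & 1024.2 & 5 & 1139.2 & 3240 & 3.34 & 1.46 & 29\\
$-2$ & - & - & - & - & 1186.9 & 2090 & 3.41 & 0.96 & 44\\
\end{tabular}
\end{ruledtabular}
\caption{Predicted s-wave Feshbach resonances in the stable channels Li$\ket3\oplus$Cs$\ket{3,m}$. The label $n$ is the dominant Li nuclear projection of the molecule. The channel $m=-3$ has no resonance up to 1300~G. Estimated uncertainties are 1~G for the positions and 5\% for the strengths of the broad resonances. For the known 889~G resonance the same formulas give $s_{\text{res}}=0.73$ and $R^*=58\,a_0$. The value $65.2\,a_0$ quoted in Ref.~\cite{Rautenberg2026} corresponds to $\delta\mu=2.8$~MHz/G in place of our 3.12~MHz/G.}
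\label{tab:new}
\end{table*}

With the same parameters, the channels Li$\ket3\oplus$Cs$\ket{3,m}$ have the fifteen resonances of Table~\ref{tab:new}. Those with $n=-1$ are broad, because the molecule has the Li nuclear spin of the entrance channel. Their strength reflects two opposite trends. The singlet fraction $s_C^2/2$ of the entrance channel grows from 0.04 at $m=3$ to 0.29 at $m=-2$, while that of the molecule falls. The maximum is reached at $m=0$ and is more than twice the strength of the 843~G and 889~G resonances.

Table~\ref{tab:example} lists all ingredients for the strongest resonance at the trial field 1090~G. In the order $n=-1,0,1$ they give
\[
Q=\begin{pmatrix}0.0098&-0.0935&0\\-0.0935&-6.74&-0.370\\0&-0.370&4.81\end{pmatrix}.
\]
Eliminating the last two components leaves $1/(Q^{-1})_{-1,-1}=0.0111$, which falls at a rate of 0.0169 per gauss. The pole therefore lies at 1090.66~G. With $s_C^2=0.342$, its strength is $184.5\times0.342/0.0169\approx3.7\times10^3\,a_0$G.

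\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{cccc|cccc}
$m_L$ & $m_C$ & $c_L^2$ & $c_C^2$ & $(-,-)$ & $(-,+)$ & $(+,-)$ & $(+,+)$\\
\hline
$-3/2$ & 0 & 1 & 0.65772 & 0; 2.8455 & 9687.2; 1.4896 & - & -\\
$-1/2$ & $-1$ & 0.99870 & 0.54240 & 297.1; 1.1190 & 9230.0; 1.5773 & 3284.2; $-4.5417$ & 12217.1; 1.1259\\
$+1/2$ & $-2$ & 0.99882 & 0.40500 & 633.2; 0.770 & 8742.0; 1.684 & 3772.1; $-21.76$ & 11880.8; 1.166\\
$+3/2$ & $-3$ & 1 & 0.23307 & - & - & 4303.4; 11.84 & 11494.1; 1.215\\
\end{tabular}
\end{ruledtabular}
\caption{The twelve channels with $m_F=-3/2$ at 1090~G. Each entry gives $E_j$ in MHz, followed by $G(E_j)$.}
\label{tab:example}
\end{table*}

We estimate the error of the extrapolation from its end point. As $m$ decreases, the molecule approaches the pure triplet level, which the model misses by 2.6~MHz. This corresponds to 0.8~G, and we assign 1~G to all positions. Table~\ref{tab:known} indicates that those with $m=3$ and $m=2$ are considerably better. These uncertainties are estimates and not strict bounds.

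The list is complete in the following sense. \emph{In the model of Eqs.~(\ref{eq:BR})--(\ref{eq:par}), the stable channels have exactly twenty s-wave resonances for $0<B\le1300$~G.} The channels with $m_F=\pm11/2$ are pure triplets. For $m_F=\pm9/2$ all closed channels lie between 6 and 13~GHz, where $G>0$, so $Q$ is positive definite. For $m_F=7/2,5/2,\dots,-7/2$ there are $2,3,3,3,3,3,2,1$ channels of type $(+,-)$. Tables~\ref{tab:known} and \ref{tab:new} contain exactly these numbers of stable resonances. It remains to show that the number of $(+,-)$ channels is an upper bound, which we do in three steps.

First, $Q$ is positive definite up to 600~G. Below 300~G every $E_j$ is either smaller than $\epsilon_S$ or between 8 and 11~GHz, so all $G(E_j)$ are positive. Between 300~G and 600~G the $(+,-)$ channels lie below 2351~MHz, where $G\ge-0.96$. All others lie below 300~MHz or between 7 and 12.4~GHz, where $G\ge1.1$. In the singlet space the projector onto the upper Li states is diagonal, with entries $[c_L^2(n+\frac12)+s_L^2(n-\frac12)]/2\le0.51$. Hence $Q/2\ge0.49\times1.1-0.51\times0.96>0$.

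Second, between 600~G and 1300~G eigenvalues of $Q$ cross zero only downward. Let $v$ be a normalized null vector, and let $\langle\cdot\rangle$ denote the average over channels with weights $|\langle j|v\rangle|^2$, so that $\langle G\rangle=0$. We give all field derivatives of dimensionless quantities in units of $10^{-4}$ per gauss. The channel states rotate with $B$ under an antisymmetric generator $\Omega$. By Eq.~(\ref{eq:BR}), each mixing angle changes at the rate $\dot w\,cs/W_m$, which is below 1.2 for Li and 1.8 for Cs. Thus $\|\Omega\|\le3$, and
\begin{align}
\tfrac12v^T\dot Qv&=\langle G'\dot E\rangle+\langle v|[\Omega,G(\mathcal E)]|v\rangle\nonumber\\
&\le\langle G'\dot E\rangle+6\langle G^2\rangle^{1/2}\le\langle G'\dot E+q(G)\rangle ,
\label{eq:mono}
\end{align}
where $q(G)=2G^2-20G+4.5$. The last step uses $6z\le2z^2+4.5$ and $\langle G\rangle=0$. It suffices to verify $G'\dot E+q(G)<0$ for each channel. The entrance channel has $\dot E=0$ and contributes $q(2.85)<0$.

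The closed channels not of type $(+,-)$ lie below 900~MHz or between 6.6 and 16.2~GHz. There $G'<0$ and $0.5\le G\le2.9$, so $q<0$, and the inequality holds whenever $\dot E\ge0$. A negative $\dot E$ occurs only for $(-,+)$ channels between 6.6 and 9.2~GHz. For these $1.5\le G\le2.5$, so $q\le-21$. The bounds $|G'|\le6.5\times10^{-4}$/MHz and $|\dot E|\le2.81$~MHz/G give $G'\dot E<19$, which is sufficient.

The $(+,-)$ channels lie between 1600 and 5150~MHz. They have $\dot E\ge2.77$~MHz/G and $(1-\eta E)\theta'\ge1.98\times10^{-4}$/MHz. With $y=g+k$, Eq.~(\ref{eq:G}) gives $-G'=(1-\eta E)\theta'(1+g^2)+\eta y-\xi$, and therefore
\[
-G'\dot E\ge5.4y^2-10.9y+11 .
\]
For $y\le0$ we have $y\le G\le0.012$ and thus $q(G)\le q(y)$. Then $-G'\dot E-q(G)\ge3.4y^2+9.1y+6.5$, which is positive because its discriminant is negative. For $y>0$ we have $0.95y\le G\le y+0.012$. Hence $q(G)\le2(y+0.012)^2-19y+4.5$, which is again smaller than $-G'\dot E$. This proves $v^T\dot Qv<0$.

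Third, we count the negative eigenvalues of $Q$. There are none at 600~G, and each resonance adds at least one. Their number can decrease only when a $(+,-)$ channel passes the pole $\epsilon_T$. A rank-one term of Eq.~(\ref{eq:Q}) then jumps from $-\infty$ to $+\infty$ and removes at most one. (A resonance exactly at such a pole is counted after an infinitesimal change of $\theta_T$.) Each channel passes at most once, since $\dot E>0$. At 1300~G the number of negative eigenvalues cannot exceed the number of negative terms in Eq.~(\ref{eq:Q}), and these are the $(+,-)$ channels that have not yet passed. The number of resonances is thus at most the number of $(+,-)$ channels, which completes the proof.

We note that the new channels can still relax through the spin-spin interaction, as can the channel of the 889~G resonance \cite{Tung2013}. We have not calculated these rates. For $m<3$ the released energy exceeds the d-wave barrier, so they should be larger than at 889~G. As an order of magnitude, a coupling $V\approx1$~MHz \cite{Zhu2019b} and a vibrational spacing $D\approx10$~GHz suggest a molecular width $2\pi V^2/D$ of about 1~kHz, equivalent to 0.3~mG. Collisions between two Cs atoms with $m<3$ are inelastic as well, so these channels are best suited to dilute Cs.

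Three of the predicted resonances are of particular interest for experiments. The one at 937.3~G uses Cs in its absolute ground state, and it completes a set of one broad resonance for each of the three lowest Li states. The one at 989.9~G has $s_{\text{res}}=1.3$ and needs only Li$\ket3$ and Cs$\ket{3,2}$, both of which are already prepared during the polaron sequence of Ref.~\cite{Rautenberg2026}. In a Fermi sea of Li$\ket3$ every $f=3$ sublevel of a Cs impurity is protected against spin exchange, so the interacting state and the spectroscopic reference state can both be stable. Finally, the resonance at 1090.7~G has $s_{\text{res}}=1.7$ and a range parameter 2.3 times smaller than at 889~G. Within the model it is the strongest stable s-wave resonance that ${}^{6}$Li-${}^{133}$Cs offers up to 1300~G. All fifteen predictions can be tested by atom-loss spectroscopy within the field range of the apparatus of Ref.~\cite{Repp2013}.

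\end{document}
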